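\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ud}{\,\mathrm{d}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{An elementary proof of the large $n$ limit for the product\\ of two coupled random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Silva and Zhang proved that the mean density of the squared singular values of a product of two coupled Gaussian matrices converges, locally uniformly on $(0,\infty)$, to the density of the second component of a constrained vector equilibrium measure. Their proof is a steepest descent analysis of a $4\times4$ Riemann--Hilbert problem. We give a short proof of the same theorem. The equilibrium measures are read off from the roots of a quartic, which has one root in each quadrant. The limit density appears as a residue in a double contour integral taken over a circle and one fixed explicit curve. A single estimate disposes of the remainder in the bulk, at the soft edge and outside the support.
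\end{abstract}

\section{Introduction}

The squared singular values of a product of independent complex Gaussian matrices form a determinantal point process \cite{AIK}. Its kernel is a double contour integral, from which the limits at the hard edge \cite{KZ}, in the bulk and at the soft edge \cite{LWZ} have been extracted.

Akemann and Strahov \cite{AS} found that the determinantal structure survives a certain coupling of two factors. In the general form due to Liu \cite{Liu}, complex matrices $X_1$ and $X_2$ of sizes $L\times M$ and $M\times n$ are drawn from the density proportional to
\begin{equation}\label{model}
\exp\bigl(-\beta\Tr(X_1X_1^*+X_2^*X_2)+2\re\Tr(\Omega X_1X_2)\bigr),
\end{equation}
where $\Omega$ is a deterministic $n\times L$ matrix with singular values less than $\beta$. Both papers obtain double integral formulas for the kernel of the squared singular values of $X_1X_2$ and use them at the hard edge.

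The limiting mean density was determined by Silva and Zhang \cite{SZ}, in the case where all singular values of $\Omega$ coincide. They describe it by an equilibrium problem for three measures, which they study by iterated balayage and a four-sheeted Riemann surface. They then prove convergence by analysing a $4\times4$ Riemann--Hilbert problem from \cite{Zhang}. This requires a global parametrix, two Airy parametrices, and a Meijer-G parametrix matched on two circles. We know of no other proof of their main result, \cite[Theorem 2.3]{SZ}.

The purpose of this paper is to prove that result, including the identification of the limit with the equilibrium measure, from Cauchy's theorem and classical facts about Bessel functions. No result of \cite{SZ} is assumed.

\section{Statement of results}

\subsection{The confluent case}

Let every singular value of $\Omega$ equal $\alpha$, where $0<\alpha<\beta$, and let $\kappa=L-n$ and $\nu=M-n$ be fixed nonnegative integers. The correlation kernel of the squared singular values is (see \cite[Proposition 1.1]{Liu} and \cite[Section 2.1]{SZ})
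\begin{equation}\label{Kn}
K_n(x,y)=\sum_{k=0}^{n-1}\mathcal Q_k(x)\mathcal P_k(y),
\qquad\text{where}\quad
\int_0^\infty \mathcal Q_k(x)\mathcal P_j(x)\ud x=\delta_{j,k},
\end{equation}
and $\mathcal Q_k$ and $\mathcal P_k$ are linear combinations of, respectively,
\begin{equation}\label{spans}
x^{\frac{\kappa+j}{2}}I_{\kappa+j}(2\alpha\sqrt x)
\qquad\text{and}\qquad
x^{\frac{\nu-\kappa+j}{2}}K_{\nu-\kappa+j}(2\beta\sqrt x),
\qquad j=0,\dots,k.
\end{equation}
Here $I_\mu$ and $K_\mu$ are the modified Bessel functions. The sum in \eqref{Kn} runs over dual bases of two fixed $n$-dimensional spaces, so it does not depend on the choice of these bases.

\subsection{A vector equilibrium problem}

Write
\[
U^\lambda(z)=\int\log\frac1{|z-y|}\ud\lambda(y),\qquad
I(\lambda,\lambda')=\int U^\lambda\ud\lambda',\qquad I(\lambda)=I(\lambda,\lambda).
\]
A positive measure has \emph{finite energy} if the double integral $I(\lambda)$ converges absolutely. Let $\sigma$ be the measure on $\R_-=(-\infty,0]$ with density $\alpha/(\pi\sqrt{|x|})$. Let $\mathcal M$ consist of the triples $(\lambda_1,\lambda_2,\lambda_3)$ of positive measures of finite energy, carried by $\R_-$, $[0,\infty)$, $\R_-$, with masses $\frac12$, $1$, $\frac12$, and with $\lambda_1\le\sigma$. The problem posed in \cite{SZ} is to minimize over $\mathcal M$ the functional
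\begin{equation}\label{energy}
E(\lambda_1,\lambda_2,\lambda_3)=\sum_{j=1}^3I(\lambda_j)-I(\lambda_1,\lambda_2)-I(\lambda_2,\lambda_3)+2(\beta-\alpha)\int\sqrt x\ud\lambda_2(x).
\end{equation}

To describe the solution, put $a=\alpha^2$ and $b=\beta^2$. The function $3r-a-b-ab/r$ increases on $(0,\infty)$, is negative at $r=\alpha\beta$ and is positive at $r=b$. Its zero $r_*$ therefore satisfies
\[
a<\alpha\beta<r_*<b.
\]
For $r\ge r_*$ define
\begin{equation}\label{cv}
c(r)=\frac12\sqrt{\frac{(r+a)(r+b)}{r}},\qquad
v(r)=\frac12\sqrt{3r-a-b-\frac{ab}r},\qquad w(r)=c(r)+iv(r),
\end{equation}
\begin{equation}\label{chi}
\chi(r)=\frac{b-a}{2c(r)\,(r-ab/r)},\qquad p=\chi(r_*)^2.
\end{equation}
One checks at once that
\begin{equation}\label{basic}
|w(r)|^2=r,\qquad 0\le\arg w(r)<\frac\pi3,\qquad
c'(r)=\frac{1-ab/r^2}{8c(r)}>0,\qquad \chi'(r)<0,
\end{equation}
and that $\chi(r)\to0$ as $r\to\infty$. So for each $x>0$ there is a unique $r_x\ge r_*$ with
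\[
\chi(r_x)^2=\min\{x,p\},
\]
and $r_x$ is continuous in $x$. For $x\ge p$ we have $r_x=r_*$ and $w(r_x)=\sqrt{r_*}$.

\begin{thm}\label{thm:eq}
The functional \eqref{energy} has a unique minimizer $(\mu_1,\mu_2,\mu_3)$ in $\mathcal M$. The measure $\mu_2$ has support $[0,p]$ and density
\begin{equation}\label{density}
\frac{\ud\mu_2}{\ud x}(x)=\frac{v(r_x)}{\pi\sqrt x},\qquad x>0.
\end{equation}
\end{thm}

\subsection{Limiting mean distribution}

The next statement is \cite[Theorem 2.3]{SZ}, with the addition of a uniform error bound.

\begin{thm}\label{thm:main}
Fix $0<\alpha<\beta$ and integers $\kappa,\nu\ge0$, and let $(\mu_1,\mu_2,\mu_3)$ be the minimizer of \eqref{energy} over $\mathcal M$. Then, as $n\to\infty$,
\[
nK_n(n^2x,n^2x)=\frac{\ud\mu_2}{\ud x}(x)+O(n^{-1/8}),
\]
uniformly for $x$ in compact subsets of $(0,\infty)$.
\end{thm}

The compact set may contain the soft edge $p$, and $n$ may have either parity. We have not tried to optimize the exponent. The analysis in \cite{SZ} gives the better error $O(n^{-1})$ on compact subsets of $(0,p)$, and also the local scaling limits of $K_n$, which we do not treat.

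\subsection{About the proofs and plan of the paper}

Theorem \ref{thm:eq} is proved in Section \ref{sec:eq} by writing down a candidate and checking the variational conditions. Building equilibrium measures from the branches of an algebraic function is a familiar method; see for instance \cite{DK}. The quartic we use is the spectral curve of \cite[Theorem 2.2]{SZ}, in the square root of their uniformizing parameter, and that paper also suggested which combinations of roots to take. Labelling the roots by quadrants makes the Riemann surface unnecessary.

Section \ref{sec:aux} contains a double integral formula for $K_n$ and the inequalities for its phase. The formula is a confluent case of \cite[Theorem 1.2]{Liu}; we include a short derivation.

Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. We let the two contours cross and take the main term from the residue, a standard device in the study of Schur measures and processes \cite{OR}. One contour is the locus of the saddle points, an idea used for independent factors by Liu, Wang and Zhang \cite{LWZ}. The point particular to our proof is that the other contour can be a circle centred at the origin, on which the phase is a concave function of $\re\sqrt t$. The remainder can then be bounded in absolute value for all $x$ at once, without any local analysis at the saddle points.

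\paragraph{Assumptions and notations}
Roots are principal, with limits taken from above on the negative axis. The letters $C$ and $\varepsilon$ denote positive constants that may change from line to line. They depend only on $\alpha,\beta,\kappa,\nu$ and on the compact set in Theorem \ref{thm:main}.

\section{Analysis of the vector equilibrium problem}\label{sec:eq}

\subsection{Preliminaries from potential theory}

The following two lemmas are standard (for the first, compare \cite{CKL}). We prove them because our measures have unbounded supports.

\begin{lem}\label{lem:pos}
Let $\lambda,\lambda'$ be finite positive measures on $\R$ of finite energy. Then $I(\lambda,\lambda')$ converges absolutely. If the masses are equal and $\lambda\ne\lambda'$, then $I(\lambda-\lambda')>0$.
\end{lem}

\begin{proof}
For $\tau>0$, the form
\[
J_\tau(\lambda,\lambda')=\iint e^{-\tau|x-y|}\ud\lambda(x)\ud\lambda'(y)
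=\frac1\pi\int_\R\frac{\tau}{\tau^2+k^2}\,\widehat\lambda(k)\overline{\widehat{\lambda'}(k)}\ud k
\]
is an inner product on finite real measures. By Fubini's theorem, a measure of finite energy integrates $\log(1+|x|)$, so $\log^+|x-y|$ is integrable for $\lambda\otimes\lambda'$. So is $\log^+(1/|x-y|)$, because it differs from $\int_1^\infty e^{-\tau|x-y|}\ud\tau/\tau$ by a bounded function and $2J_\tau(\lambda,\lambda')\le J_\tau(\lambda,\lambda)+J_\tau(\lambda',\lambda')$.

In the formula $\log(1/|x|)=\int_0^\infty(e^{-\tau|x|}-e^{-\tau})\ud\tau/\tau$ the integrand has one sign for each $x$. Fubini's theorem thus gives $I(\delta)=\int_0^\infty J_\tau(\delta,\delta)\ud\tau/\tau>0$ when $\delta=\lambda-\lambda'\neq0$ has total mass zero.
\end{proof}

\begin{lem}\label{lem:inv}
Let $F$ be holomorphic in the upper half plane and continuous up to $\R\setminus\{0\}$, with $\im F\ge0$ on $\R\setminus\{0\}$. Suppose that $F(z)=O(|z|^{-2/3})$ at $0$ and $F(z)=-m/z+O(|z|^{-3/2})$ at $\infty$, where $m>0$. Then $\ud\mu=\pi^{-1}\im F(x)\ud x$ has mass $m$ and finite energy, $U^\mu$ is continuous, and $(U^\mu)'(x)=\re F(x)$ for real $x\ne0$.
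\end{lem}

\begin{proof}
The density is continuous off $0$, is $O(|x|^{-2/3})$ at $0$ and is $O(|x|^{-3/2})$ at $\infty$. Hence $\mu$ has finite mass and energy, and $U^\mu$ is continuous on $\C$. For $\im z>0$, Cauchy's theorem gives $\int_\R\frac{F(x)}{x-z}\ud x=2\pi iF(z)$ and $\int_\R\frac{F(x)}{x-\bar z}\ud x=0$. Subtracting the conjugate of the second identity from the first, we get $F(z)=\int\frac{\ud\mu(x)}{x-z}$. Letting $z\to i\infty$ shows that the mass is $m$. Finally, $\partial_xU^\mu(x+iy)=\re F(x+iy)$ for $y>0$. Integrate this over an interval not containing $0$ and let $y\to0$.
\end{proof}

\subsection{The four roots of a quartic}

For $\zeta\ne0$ consider
\[
P_\zeta(s)=(s^2-a)(s^2-b)+\frac{(b-a)s}{\zeta}.
\]
Its roots are the solutions of
\begin{equation}\label{G}
G(s)=\frac{b-a}{\zeta},\qquad\text{where}\quad G(s)=-s^3+(a+b)s-\frac{ab}s.
\end{equation}
For $s=h+ik$ with $h,k$ real and $r=|s|^2$, we have
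\begin{equation}\label{ReImG}
\re G(s)=h\Bigl(3k^2-h^2+a+b-\frac{ab}r\Bigr),\qquad
\im G(s)=k\Bigl(k^2-3h^2+a+b+\frac{ab}r\Bigr).
\end{equation}
Substituting \eqref{cv} gives $\im G(w(r))=0$ and $\re G(w(r))=2c(r)(r-ab/r)$, that is,
\begin{equation}\label{Gw}
G(w(r))=\frac{b-a}{\chi(r)}.
\end{equation}

Let $Q$ be the open first quadrant. Since $G$ maps each coordinate axis into itself, no root lies on an axis when $\zeta\in Q$. The number of roots in each quadrant is therefore constant on $Q$. As $\zeta\to\infty$, the implicit function theorem shows that the roots are, up to $O(\zeta^{-2})$,
\begin{equation}\label{inf}
s_1=-\alpha+\frac1{2\zeta},\qquad s_2=\alpha+\frac1{2\zeta},\qquad
s_3=\beta-\frac1{2\zeta},\qquad s_4=-\beta-\frac1{2\zeta}.
\end{equation}
Taking $\arg\zeta=\pi/4$, we see that there is exactly one root in each quadrant. The roots are thus simple and define holomorphic functions $s_1,s_2,s_3,s_4$ on $Q$, with values in the third, fourth, first and second quadrant respectively. They satisfy \eqref{inf}, and their sum is $0$. By continuity of the roots of a polynomial, they extend continuously to $\overline Q\setminus\{0\}$.

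As $\zeta\to0$, \eqref{G} shows that every root is $O(|\zeta|^{-1/3})$, and that one root is $-ab\zeta/(b-a)+O(\zeta^2)$. This root lies in the third quadrant for $\arg\zeta=\pi/4$, so it is $s_1$. In particular $s_1\to0$.

\begin{lem}\label{lem:roots}
The boundary values of the roots have the following properties.
\begin{enumerate}
\item[\rm(a)] Let $\zeta=\sqrt x>0$. Then $s_1$ and $s_4$ are real. If $x\le p$, then $s_3=\overline{s_2}=w(r_x)$. If $x>p$, then $s_2$ and $s_3$ are real and $s_2<s_3$.
\item[\rm(b)] Let $\zeta=i\eta$ with $\eta>0$. Then $s_4=-\overline{s_3}$, $\re s_4<-\beta$ and $-\alpha<\re s_1\le0$. There is $q>0$ such that $s_1=-\overline{s_2}$ for $\eta^2\ge q$, while for $\eta^2<q$ both $s_1$ and $s_2$ are purely imaginary and $\im s_2<\im s_1$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The real polynomial $P_\zeta$ is positive at $0$ and near $-\infty$, and negative at $-\alpha$. So it has two negative roots, which must be $s_1$ and $s_4$. For $x<p$, the other two are $w(r_x)$ and its conjugate, by \eqref{Gw}. The case $x=p$ follows by continuity. For $x>p$, we have $P_\zeta(\alpha)>0$ and $P_\zeta(\beta)>0$, while \eqref{Gw} gives
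\[
P_\zeta(\sqrt{r_*})=(b-a)\sqrt{r_*}\,(x^{-1/2}-p^{-1/2})<0.
\]
Thus $s_2$ and $s_3$ are real and distinct. Their order is the same for all $x>p$, and is given by \eqref{inf}.

(b) Now no root is real, and the set of roots is invariant under $s\mapsto-\bar s$. The point $s=-iy$, with $y$ real, is a root exactly when
\begin{equation}\label{imroots}
y^3+(a+b)y+\frac{ab}y=\frac{b-a}\eta.
\end{equation}
This forces $y>0$. So $s_3$ is not purely imaginary, and $s_4=-\overline{s_3}$.

The left side of \eqref{imroots} is strictly convex on $(0,\infty)$ and tends to $\infty$ at both ends. Write its minimum as $(b-a)/\sqrt q$. If $\eta^2>q$, there is no solution, so $s_1=-\overline{s_2}$; by continuity this also holds for $\eta^2=q$. If $\eta^2<q$, there are two solutions $y_-<y_+$, and $\{s_1,s_2\}=\{-iy_-,-iy_+\}$. As $\eta\to0$, we have $y_+\to\infty$ and $s_1\to0$. By continuity, $s_1=-iy_-$ throughout $0<\eta^2<q$.

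Finally, if $s=h+ik$ with $k\ne0$ and $-\beta\le h\le-\alpha$, then by \eqref{ReImG}
\[
\frac{\re G(s)}h>-h^2+a+b-\frac{ab}{h^2}=\frac{(h^2-a)(b-h^2)}{h^2}\ge0.
\]
Since $\re G=0$ at a root, $\re s_1$ and $\re s_4$ never enter $[-\beta,-\alpha]$. They tend to $-\alpha$ and $-\beta$ as $\eta\to\infty$, so $\re s_1>-\alpha$ and $\re s_4<-\beta$ for all $\eta$. The bound $\re s_1\le0$ holds because $s_1$ lies in the closed third quadrant.
\end{proof}

\subsection{Proof of Theorem \ref{thm:eq}}

For $\im z\ge0$, $z\ne0$, put $\zeta=\sqrt z$ and
\[
F_1(z)=-\frac{s_1+\alpha}\zeta,\qquad
F_2(z)=-\frac{s_1+s_2}\zeta=\frac{s_3+s_4}\zeta,\qquad
F_3(z)=\frac{s_4+\beta}\zeta.
\]
These functions are $O(|z|^{-2/3})$ at $0$. By \eqref{inf}, they equal $-m/z+O(|z|^{-3/2})$ at $\infty$, with $m=\frac12,1,\frac12$ respectively. Lemma \ref{lem:roots} gives their imaginary parts on the real line:
\[
\begin{array}{c|ccc}
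&\im F_1&\im F_2&\im F_3\\[2pt]\hline
x>0&0&v(r_x)/\sqrt x&0\\[2pt]
x=-\eta^2<0&(\alpha+\re s_1)/\eta&0&-(\beta+\re s_4)/\eta
\end{array}
\]
All entries are nonnegative, so Lemma \ref{lem:inv} yields three measures $\mu_1,\mu_2,\mu_3$ of finite energy, with the required masses and supports. Moreover $\mu_1\le\sigma$, with equality on $[-q,0]$. Thus $(\mu_1,\mu_2,\mu_3)\in\mathcal M$, and \eqref{density} holds.

Consider the continuous functions
\[
W_1=2U^{\mu_1}-U^{\mu_2},\qquad
W_2=2U^{\mu_2}-U^{\mu_1}-U^{\mu_3}+2(\beta-\alpha)\sqrt x,\qquad
W_3=2U^{\mu_3}-U^{\mu_2},
\]
on $\R_-$, $[0,\infty)$ and $\R_-$ respectively. By Lemma \ref{lem:inv},
\[
W_1'(-\eta^2)=\frac{\im(s_2-s_1)}\eta,\qquad
W_2'(x)=\frac{\re(s_3-s_2)}{\sqrt x},\qquad
W_3'(-\eta^2)=\frac{\im(s_4-s_3)}\eta.
\]
Lemma \ref{lem:roots} now shows that, for some constants $\ell_1,\ell_2,\ell_3$,
\begin{align*}
&W_1=\ell_1\ \text{ on }(-\infty,-q],&& W_1\le\ell_1\ \text{ on }[-q,0],\\
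&W_2=\ell_2\ \text{ on }[0,p],&& W_2\ge\ell_2\ \text{ on }[p,\infty),\\
&W_3=\ell_3\ \text{ on }\R_-.
\end{align*}

Take $(\lambda_1,\lambda_2,\lambda_3)\in\mathcal M$ with $\int\sqrt x\ud\lambda_2<\infty$, since otherwise $E=+\infty$. The differences $\delta_j=\lambda_j-\mu_j$ have total mass zero. All mutual energies are finite by Lemma \ref{lem:pos}, so we may expand:
\begin{multline*}
E(\lambda_1,\lambda_2,\lambda_3)-E(\mu_1,\mu_2,\mu_3)\\
=\sum_{j=1}^3\int(W_j-\ell_j)\ud\delta_j
+\frac12\bigl[I(\delta_1)+I(\delta_1-\delta_2)+I(\delta_2-\delta_3)+I(\delta_3)\bigr].
\end{multline*}
Each term of the sum is nonnegative, because $\delta_1=\lambda_1-\sigma\le0$ on $[-q,0]$ and $\delta_2=\lambda_2\ge0$ on $(p,\infty)$. By Lemma \ref{lem:pos}, the bracket is positive unless $\delta_1=\delta_2=\delta_3=0$. Hence $(\mu_1,\mu_2,\mu_3)$ is the unique minimizer. \qed

\begin{remark}
The functions called $\xi_j$ in \cite{SZ} are $-s_j/\sqrt z$. Substituting $s=-\xi\sqrt z$ in $P_{\sqrt z}(s)=0$ recovers their spectral curve
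\[
\xi^4-\frac{\alpha^2+\beta^2}z\xi^2+\frac{\alpha^2-\beta^2}{z^2}\xi+\frac{\alpha^2\beta^2}{z^2}=0.
\]
\end{remark}

\section{Auxiliary functions}\label{sec:aux}

Put $m(t)=(t-b)/(t-a)$, and let
\[
\Gamma=\bigl\{w(r)^2:r\ge r_*\bigr\}\cup\bigl\{\overline{w(r)}{}^{\,2}:r\ge r_*\bigr\},
\]
oriented from the lower half plane to the upper one. By \eqref{basic}, this curve lies in the sector $|\arg u|<2\pi/3$, meets $\R$ only at $r_*$, and meets each circle $|u|=r>r_*$ in two conjugate points. Let $\Sigma_a$ and $\Sigma_b$ be counterclockwise circles centred at $a$ and $b$, so small that $|t|<r_*<\re u$ for $t\in\Sigma_a$ and $u\in\Sigma_b$.

\subsection{The functions $f$ and $g$}

For $x,y>0$ define
\[
f(t,x)=\Bigl(\frac xt\Bigr)^{\kappa/2}I_\kappa(2\sqrt{tx})=\sum_{k=0}^\infty\frac{t^kx^{k+\kappa}}{k!\,(k+\kappa)!},
\qquad
g(u,y)=2\Bigl(\frac uy\Bigr)^{\kappa/2}K_\kappa(2\sqrt{uy}).
\]
Then $f$ is entire in $t$, and $g$ is holomorphic in $u\in\C\setminus\R_-$. From \cite[Section 10.40(i)]{DLMF} we need the following bounds as $z\to\infty$:
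\begin{align}
&|I_\kappa(z)|\le C|z|^{-1/2}e^{\re z},\qquad |K_\kappa(z)|\le C|z|^{-1/2}e^{-\re z},&&|\arg z|\le\pi/2,\label{bessel1}\\
&2I_\kappa(z)K_\kappa(z)=z^{-1}+O(|z|^{-2}),&&|\arg z|\le\pi/3.\label{bessel2}
\end{align}

\begin{prop}\label{prop:kernel}
For $x,y>0$,
\begin{equation}\label{double}
K_n(x,y)=\frac1{(2\pi i)^2}\int_\Gamma\ud u\oint_{\Sigma_a}\ud t\;
\frac{f(t,x)g(u,y)}{u-t}\Bigl(\frac{t-b}{u-b}\Bigr)^{\nu}\Bigl(\frac{m(t)}{m(u)}\Bigr)^{n}.
\end{equation}
\end{prop}

\begin{proof}
For $\re u>0$ and real $\mu$, one has $\int_0^\infty\tau^{\mu-1}e^{-u\tau-y/\tau}\ud\tau=2(y/u)^{\mu/2}K_\mu(2\sqrt{uy})$, and $K_{-\mu}=K_\mu$; see \cite[10.32.10, 10.27.3]{DLMF}. The case $\mu=-\kappa$ represents $g$. Differentiating this representation and the series for $f$, we find
\begin{equation}\label{derivs}
\partial_t^jf=\Bigl(\frac xt\Bigr)^{\frac{\kappa+j}2}I_{\kappa+j}(2\sqrt{tx}),\qquad
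\partial_u^jg=2(-1)^j\Bigl(\frac yu\Bigr)^{\frac{j-\kappa}2}K_{j-\kappa}(2\sqrt{uy}).
\end{equation}
The series also gives $\int_0^\infty f(t,x)e^{-x/\tau}\ud x=\tau^{\kappa+1}e^{t\tau}$. Hence, with absolute convergence,
\begin{equation}\label{pairing}
\int_0^\infty f(t,x)g(u,x)\ud x=\int_0^\infty e^{(t-u)\tau}\ud\tau=\frac1{u-t},\qquad |t|<\re u.
\end{equation}

Define
\[
\mathcal Q_k(x)=\frac1{2\pi i}\oint_{\Sigma_a}f(t,x)\frac{(t-b)^{k+\nu}}{(t-a)^{k+1}}\ud t,\qquad
\mathcal P_k(y)=\frac{b-a}{2\pi i}\oint_{\Sigma_b}g(u,y)\frac{(u-a)^k}{(u-b)^{k+\nu+1}}\ud u.
\]
The first is a combination of $\partial_t^jf(a,x)$ for $0\le j\le k$. The second is a combination of $\partial_u^jg(b,y)$ for $\nu\le j\le\nu+k$, since $(u-a)^k$ has degree $k$. By \eqref{derivs}, they lie in the spans of \eqref{spans}.

To compute their pairing, apply \eqref{pairing}. The resulting integrand is $O(u^{-2})$ at infinity, so the $u$-integral can be evaluated by the residue at the exterior pole $u=t$. This gives
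\[
\int_0^\infty\mathcal Q_k\mathcal P_j\ud x=\frac{a-b}{2\pi i}\oint_{\Sigma_a}(t-a)^{j-k-1}(t-b)^{k-j-1}\ud t=\delta_{j,k}.
\]
Indeed, for $j>k$ there is no pole inside $\Sigma_a$, and for $j<k$ there is none outside and the integrand is $O(t^{-2})$. So these functions may be used in \eqref{Kn}.

The sum over $k$ is geometric:
\[
\frac{b-a}{(t-a)(u-b)}\sum_{k=0}^{n-1}\Bigl(\frac{m(t)}{m(u)}\Bigr)^k=\frac{(m(t)/m(u))^n-1}{t-u}.
\]
The term $-1$ contributes a function holomorphic inside $\Sigma_a$, and drops out. We obtain \eqref{double} with $\Gamma$ replaced by the clockwise circle around $b$. In the region to the right of $\Gamma$ we have $|u|>r_*$ and $|\arg u|<2\pi/3$. There the only pole in $u$ is $b$, and by \eqref{bessel1} the integrand is at most a power of $|u|$ times $e^{-\sqrt{|u|y}}$ for large $u$. The circle can therefore be opened to $\Gamma$.
\end{proof}

\subsection{The phase function}

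The exponential size of $f(t,n^2x)m(t)^n$ is governed by
\[
\Phi_x(t)=2\sqrt x\,\re\sqrt t+\log|m(t)|.
\]
On $\Gamma$ this depends only on the modulus. Write $\varphi_x(r)=\Phi_x(w(r)^2)$ and $D_x(r)=\varphi_x(r)-\varphi_x(r_x)$.

\begin{prop}\label{prop:phase}
Let $J\subset(0,\infty)$ be compact, and let $x\in J$.
\begin{enumerate}
\item[\rm(a)] On the circle $|t|=r_x$ we have $\Phi_x(t)\le\varphi_x(r_x)$.
\item[\rm(b)] There are $R>1+\max_{x\in J}r_x$ and $\varepsilon>0$, depending on $J$ but not on $x$, such that $D_x(r)\ge\varepsilon(r-r_x)^2$ for $r_*\le r\le R$ and $D_x(r)\ge\varepsilon\sqrt r$ for $r\ge R$.
\end{enumerate}
\end{prop}

\begin{proof}
If $|t|=r$ and $h=\re\sqrt t\in[0,\sqrt r]$, then $\re t=2h^2-r$, so
\begin{equation}\label{mod1}
|t-a|^2=(r+a)^2-4ah^2,\qquad |t-b|^2=(r+b)^2-4bh^2.
\end{equation}
For $h=c(r)$ these become
\begin{equation}\label{mod2}
|t-a|^2=(r+a)(r-ab/r),\qquad |t-b|^2=(r+b)(r-ab/r).
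\end{equation}

(a) Take $r=r_x$, $A=(r+a)/(2\alpha)$ and $B=(r+b)/(2\beta)$. Then $B\ge\sqrt r$, and $A>B$ because $r>\alpha\beta$. By \eqref{mod1}, on the circle
\[
\Phi_x(t)=\psi(h):=2\sqrt x\,h+\log\frac\beta\alpha+\frac12\log\frac{B^2-h^2}{A^2-h^2}.
\]
This function is concave on $[0,B)$, since
\[
2\psi''(h)=\frac1{(A-h)^2}-\frac1{(B-h)^2}+\frac1{(A+h)^2}-\frac1{(B+h)^2}<0.
\]
By \eqref{mod1} and \eqref{mod2},
\[
\psi'(c(r))=2\sqrt x-\frac{4c(r)}{r-ab/r}\Bigl(\frac b{r+b}-\frac a{r+a}\Bigr)=2\bigl(\sqrt x-\chi(r)\bigr).
\]
If $x\le p$, this derivative vanishes. If $x>p$, it is positive and $c(r)=\sqrt r$ is the right endpoint of $[0,\sqrt r]$. In both cases the maximum of $\psi$ on $[0,\sqrt r]$ is $\psi(c(r))=\varphi_x(r_x)$.

(b) By \eqref{mod2},
\[
\varphi_x(r)=2\sqrt x\,c(r)+\frac12\log\frac{r+b}{r+a}.
\]
So $D_x(r)=\sqrt{xr}+O(1)$ uniformly for $x\in J$, which gives $R$ and the second bound. By \eqref{chi} and \eqref{basic}, $2\chi c'=(b-a)/(2(r+a)(r+b))$, and therefore $\varphi_x'=2(\sqrt x-\chi)c'$. Now $\sqrt x\ge\chi(r_x)$, with equality unless $r_x=r_*$. Hence, for all $r\ge r_*$,
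\[
D_x(r)\ge2\int_{r_x}^r\bigl(\chi(r_x)-\chi(s)\bigr)c'(s)\ud s.
\]
The first bound follows, because $c'$ and $-\chi'$ have positive lower bounds on $[r_*,R]$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $x$ range over a compact set $J\subset(0,\infty)$, and put
\[
H(t,u)=n\,f(t,n^2x)\,g(u,n^2x)\Bigl(\frac{t-b}{u-b}\Bigr)^\nu\Bigl(\frac{m(t)}{m(u)}\Bigr)^n.
\]
In \eqref{double}, fix $u\in\Gamma$ with $|u|\ne r_x$ and enlarge $\Sigma_a$ to the circle $|t|=r_x$. The pole $t=u$ is crossed exactly when $|u|<r_x$. Thus $nK_n(n^2x,n^2x)=S_1+S_2$, where
\[
S_1=\frac1{2\pi i}\int_{\Gamma\cap\{|u|<r_x\}}H(u,u)\ud u,\qquad
S_2=\frac1{(2\pi i)^2}\int_\Gamma\ud u\oint_{|t|=r_x}\frac{H(t,u)}{u-t}\ud t.
\]
The estimates below show that $S_2$ converges absolutely.

\paragraph{The residue term}
By \eqref{bessel2}, uniformly for $u\in\Gamma$,
\[
H(u,u)=2nI_\kappa(2n\sqrt{ux})K_\kappa(2n\sqrt{ux})=\frac1{2\sqrt{ux}}+O(n^{-1}).
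\]
The arc of integration has bounded length and runs from $\overline{w(r_x)}{}^{\,2}$ to $w(r_x)^2$; it is empty if $x\ge p$. So, by Theorem \ref{thm:eq},
\begin{equation}\label{S1}
S_1=\frac{w(r_x)-\overline{w(r_x)}}{2\pi i\sqrt x}+O(n^{-1})=\frac{\ud\mu_2}{\ud x}(x)+O(n^{-1}).
\end{equation}

\paragraph{The remainder}
Let $|t|=r_x$ and $u\in\Gamma$, with $|u|=r$. The radius $r_x$ lies between two positive constants, and $|u-b|$ is bounded below. In the product $nfg$, the powers of $n$ coming from \eqref{bessel1} and from the prefactors cancel. Proposition \ref{prop:phase}(a) then gives
\[
|H(t,u)|\le Cr^{\kappa/2}e^{n(\Phi_x(t)-\Phi_x(u))}\le Cr^{\kappa/2}e^{-nD_x(r)}.
\]

Let $t'=r_xu/r$ be the point of the circle nearest to $u$. Then $|u-t|\ge|u-t'|=|r-r_x|$, and so $|t-t'|\le2|u-t|$. Consequently
\[
\oint_{|t|=r_x}\frac{|\mathrm dt|}{|u-t|}\le\frac2{|r-r_x|^{1/4}}\oint_{|t|=r_x}\frac{|\mathrm dt|}{|t-t'|^{3/4}}\le\frac C{|r-r_x|^{1/4}}.
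\]

By \eqref{cv}, $4c^2\ge r$ and $4v^2\ge3(r-r_*)$. Also $0<c'\le1/(8c)$ and $0<v'\le1/(2v)$. On each half of $\Gamma$ we therefore have $|\mathrm du|=2\sqrt r\,|w'(r)|\ud r\le C\sqrt r\,(r-r_*)^{-1/2}\ud r$. Combining the three bounds,
\[
|S_2|\le C\int_{r_*}^\infty\frac{r^{(\kappa+1)/2}\,e^{-nD_x(r)}}{|r-r_x|^{1/4}\,(r-r_*)^{1/2}}\ud r.
\]

By Proposition \ref{prop:phase}(b), the part $r\ge R$ is exponentially small in $n$, and the rest is at most
\[
C\int_\R\bigl(|r-r_x|^{-3/4}+|r-r_*|^{-3/4}\bigr)e^{-\varepsilon n(r-r_x)^2}\ud r.
\]
The substitution $r=r_x+y/\sqrt n$ shows that this is $O(n^{-1/8})$, because $\int_\R|y-y_0|^{-3/4}e^{-\varepsilon y^2}\ud y$ is bounded uniformly in $y_0\in\R$. Hence $S_2=O(n^{-1/8})$ uniformly for $x\in J$. Together with \eqref{S1}, this proves the theorem. \qed

\end{document}
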